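\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{algorithm, algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\algnewcommand\INPUT{\item[\textbf{INPUT:}]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Minimax Rates for\\ Federated Differential Privacy with Batch Contamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation of a univariate mean under federated differential privacy when entire batches may be contaminated. \citet{NBY} obtained minimax rates for Gaussian data, heavy-tailed data and heterogeneous servers, using a two-stage estimator. We give a short, self-contained proof of all three rates. Each server publishes a noisy Huber score curve, and the estimator integrates the sign of the average curve. Its risk follows from one pointwise Chernoff bound and Minkowski's inequality. The argument needs no pilot estimator, sample splitting, union bound or interaction, and its logarithmic factors are no larger than the original ones. We also show that the heavy-tailed rate, originally stated for every privacy parameter $\alpha>0$, is false for very large $\alpha$. Our bounds hold for all $\alpha$, and they give that rate whenever $e^{\alpha}$ is at most poly-logarithmic in the sample size.
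\end{abstract}

\section{Introduction}

Data held by separate servers often cannot be pooled, and some servers may hold corrupted records. A statistical procedure must then work from private summaries without knowing which summaries to trust. \citet{NBY} quantified the joint cost of these two requirements for mean estimation.

Their estimator uses half of the servers to locate the mean by a private vote, and the other half to form an average clipped around the winning location. The analysis controls all the votes simultaneously and then bounds the clipping bias conditionally on the winner. This takes nine auxiliary lemmas across three tail regimes, and both stages are analysed again for heterogeneous servers.

We replace the two stages by the identity
\begin{equation}\label{eq:identity}
\theta=\frac12\int_{-1}^1\sign(\theta-t)\dd t,\qquad \theta\in[-1,1].
\end{equation}
If $\sign(\theta-t)$ is replaced by a guess, the error is at most the length of the set of $t$ at which the guess is wrong. The $L^2$ norm of that length is controlled by the error probabilities at individual points, whatever the dependence between points. It is therefore enough to study one average of independent random variables.

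Section~\ref{sec:setup} fixes the model, and Sections~\ref{sec:contrib} and~\ref{sec:related} describe what is new and what is borrowed. Section~\ref{sec:homo} treats homogeneous servers and Section~\ref{sec:hetero} heterogeneous ones. Complete proofs are in the Appendices.

\subsection{General setup}\label{sec:setup}
The model is that of \citet{NBY}. Server $k\in\{1,\dots,K\}$ holds a batch $X_k=(X_{k,1},\dots,X_{k,n_k})\in\mathbb{R}^{n_k}$.

\subsubsection{Privacy}
The servers act in turn. Server $k$ draws a message $Z_k$ from a kernel $Q_k(\cdot\mid X_k,Z_{1:k-1})$.

\begin{definition}[Federated differential privacy, FDP]
The mechanism $Q=\{Q_k\}_{k=1}^K$ is $\{\alpha_k\}_{k=1}^K$-FDP if
\[Q_k(A\mid x,z_{1:k-1})\le e^{\alpha_k}Q_k(A\mid x',z_{1:k-1})\]
for every $k$, every measurable $A$, every history $z_{1:k-1}$ and all $x,x'$ differing in at most one entry.
\end{definition}

\subsubsection{Batch contamination}
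Given $\varepsilon\in[0,1/2)$ and a class $\mathcal{P}$ of distributions on $\mathbb{R}$, the batches are independent with
\begin{equation}\label{eq:model}
X_k\sim(1-\varepsilon)P^{\otimes n_k}+\varepsilon G_k.
\end{equation}
Here $P\in\mathcal{P}$, and each $G_k$ is an arbitrary distribution on $\mathbb{R}^{n_k}$.

\subsubsection{Minimax risk}
Write $\theta=\theta(P)$ for the mean of $P$. The quantity of interest is
\[\mathcal{R}=\inf_{Q}\inf_{\hat\theta}\sup_{P\in\mathcal{P},\,G_1,\dots,G_K}\E\{(\hat\theta-\theta)^2\},\]
where $Q$ ranges over FDP mechanisms and $\hat\theta$ over measurable functions of $Z_{1:K}$.

\subsection{Contributions}\label{sec:contrib}
Theorems~\ref{thm:gauss}, \ref{thm:heavy} and~\ref{thm:hetero} correspond to the three minimax theorems of \citet{NBY} and carry the same numbers. The rates are theirs.

\begin{itemize}
\item We introduce a one-stage, non-interactive estimator (Algorithm~\ref{alg}) and prove a single risk bound for it (Lemma~\ref{lem:risk}). The inlier distribution enters only through two tail expectations and a variance. The Gaussian upper bound follows by substitution. One further elementary lemma handles all moment exponents $v>1$ with one tuning rule.
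\item The heterogeneous upper bound becomes a corollary of the homogeneous one. All lower bounds come from one two-point lemma (Lemma~\ref{lem:two}), in which changing one coordinate at a time replaces the coupling lemma of \citet{KV}.
\item The heavy-tailed lower bound of \citet{NBY} needs a restriction on $\alpha$ that is absent from its statement; Proposition~\ref{prop:counter} gives a counterexample. We prove a version valid for every $\alpha$, which agrees with theirs for bounded $\alpha$. The two Gaussian theorems and the heavy-tailed upper bound are proved with no additional assumption.
\end{itemize}

We do not revisit their Lepski-type procedure, or their supplementary lower bound $\varepsilon^{\lceil K/2\rceil}$. Neither is part of the three theorems.

\subsection{Related work}\label{sec:related}

\textbf{Robust statistics.} The clipped score is due to \citet{Huber}. Studying an M-estimator through the sign of its score at fixed points is classical; see \citet{Catoni} for a non-asymptotic example and \citet{Minsker} for M-estimators of block means. That method relies on monotonicity of the score, which privacy noise destroys. Inverting a non-monotone curve by measuring a level set is the idea of monotone rearrangement \citep{DNP,CFG}, and our estimator is of this type. Lemma~\ref{lem:tail} is an integrated form of the inequality of \citet{FN}, proved here by the usual truncation argument.

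\medskip\noindent
\textbf{Privacy.} Non-interactive release of a whole loss function appears in \citet{STU} and, by interpolation from a grid, in \citet{WGSX}. Our sensitivity calculation uses the same principle as the smoothed votes of \citet{NBY}: each coordinate is Lipschitz in the truncated batch mean, and only a few coordinates move at once. The one-coordinate estimate in Lemma~\ref{lem:two} is familiar from local privacy \citep{DJW} and amplification by subsampling \citep{BBG}.

\medskip\noindent
\textbf{Privacy and robust statistics.} The closest work is \citet{NBY}, which contains the only earlier proof of these rates that we know. Our lower bounds reorganise theirs. We keep their dyadic groups and their kinds of two-point pairs, which build on \citet{CGR}, \citet{DLLO} and \citet{LBY}. The last of these treats batches of size one with $\alpha\le1$. Under central user-level privacy, \citet{Zhao} minimise a Huber loss of user averages and perturb the minimiser, while \citet{Lowy} uses a coarse estimate followed by clipping. Both rely on a trusted curator.

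\subsection{Notation}
We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, $a_+=a\vee0$, $[x]_a^b=(x\vee a)\wedge b$ and $\|U\|_p=(\E|U|^p)^{1/p}$. Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ are absolute, except that they may depend on $v$ in the heavy-tailed setting. The symbol $\asymp_{\log}$ also allows poly-logarithmic factors.

We use the following textbook facts: the chain rule and data processing inequality for $\KL$; Pinsker's inequality $\TV\le\sqrt{\KL/2}$; and Minkowski's inequality $\|\int U_t\dd t\|_2\le\int\|U_t\|_2\dd t$. We also use the Laplace mechanism \citep{DMNS}: if changing one entry moves a vector by at most $d$ in $\ell_1$ norm, then adding independent Laplace noise of scale $d/\alpha$ to its coordinates is $\alpha$-private.

\section{Mean estimation with homogeneous servers}\label{sec:homo}
In this section $n_k=n$ and $\alpha_k=\alpha$ for all $k$. Put
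\[N=K(n\wedge n^2\alpha^2),\qquad \ell=\log N,\qquad \eta=\varepsilon+1/K+1/N.\]
The standing condition of \citet{NBY} is
\begin{equation}\label{eq:cond}
\varepsilon+\sqrt{\ell/K}+N^{-1/2}<c.
\end{equation}
Throughout, $c\le1/100$ and $C_0\ge8$ are the positive absolute constants fixed in Lemma~\ref{lem:risk}. In particular, \eqref{eq:cond} gives $1\le\ell\le K\wedge N$ and $\eta\le1/64$.

\subsection{Gaussian mean estimation}
Let $\mathcal{P}=\{\mathcal{N}(\theta,1):\theta\in[-1,1]\}$.

\begin{theorem}\label{thm:gauss}
Under \eqref{eq:cond},
\[\mathcal{R}\asymp_{\log}\frac1{nK}\vee\frac1{n^2K\alpha^2}\vee\frac{\varepsilon^2}{n}.\]
\end{theorem}

Since $\ell\le\log(nK)$, this follows from Propositions~\ref{prop:gaussLB} and~\ref{prop:gaussUB}.

\subsubsection{Lower bound}
\begin{proposition}\label{prop:gaussLB}
For the Gaussian class, $\mathcal{R}\gtrsim(1\wedge N^{-1})\vee(\varepsilon^2/n)$.
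\end{proposition}

The proof, in Appendix~\ref{app:LB}, compares two Gaussian distributions.

\subsubsection{Upper bound}
In Algorithm~\ref{alg}, each server evaluates the Huber score of its truncated mean on a grid of spacing $h$ and adds noise. The sign of the interpolated average score $S(t)$ is the guess for $\sign(\theta-t)$ in \eqref{eq:identity}. Since $S$ is piecewise linear, the integral can be computed exactly.

\begin{algorithm}[ht]
\caption{Integrated sign of a private Huber score}\label{alg}
\begin{algorithmic}[1]
\INPUT Batches $X_1,\dots,X_K$, privacy parameter $\alpha$, tuning parameters $T\ge1$ and $h>0$
\State Server $k$ computes $Y_k=n^{-1}\sum_{i=1}^n[X_{k,i}]_{-T}^T$.
\State With $b=12T/(n\alpha)$ and independent standard Laplace variables $W_{k,j}$, it releases
\[Z_k(jh)=[Y_k-jh]_{-3h}^{3h}+bW_{k,j},\qquad j\in\mathbb{Z},\ |j|\le\lceil1/h\rceil.\]
\State Extend each $Z_k$ to $[-1,1]$ by linear interpolation, and set $S(t)=K^{-1}\sum_{k=1}^KZ_k(t)$.
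\State \Return $\hat\theta=\frac12\int_{-1}^1\sign S(t)\dd t$
\end{algorithmic}
\end{algorithm}

The algorithm is $\alpha$-FDP. Indeed, for $y<y'$,
\[\sum_j\bigl|[y'-jh]_{-3h}^{3h}-[y-jh]_{-3h}^{3h}\bigr|=\int_y^{y'}\sum_j\mathbf{1}\{|u-jh|<3h\}\dd u\le6(y'-y),\]
and one entry moves $Y_k$ by at most $2T/n$. The $\ell_1$-sensitivity is thus at most $12T/n=\alpha b$.

\begin{proposition}\label{prop:gaussUB}
Assume \eqref{eq:cond}, and take $T=1+\sqrt\ell$ and $h=C_0\sqrt\ell\,\{n^{-1/2}+T/(n\alpha\sqrt K)\}$. For the Gaussian class, Algorithm~\ref{alg} satisfies
\[\E\{(\hat\theta-\theta)^2\}\lesssim\frac1{nK}+\frac{\varepsilon^2\ell}{n}+\frac{\ell(1+\varepsilon^2\ell)}{n^2K\alpha^2}.\]
\end{proposition}

This is the bound in Proposition~3 of \citet{NBY}, and here too the tuning does not use $\varepsilon$. The proof is in Appendix~\ref{app:UB}. The grid may be much coarser than the final accuracy, because linear interpolation is exact where the Huber score is linear.

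\subsection{Heavy-tailed mean estimation}
Fix $v>1$ and let $\mathcal{P}=\mathcal{P}_v=\{P:\theta(P)\in[-1,1],\ \E_P|X-\theta(P)|^v\le1\}$. For $a>0$, define
\[r_v(a)=\frac1{nK}\vee\frac1{(nK)^{2-2/v}}\vee\frac1{(n^2Ka^2)^{1-1/v}}\vee\frac{\varepsilon^2}{n}\vee\Bigl(\frac\varepsilon n\Bigr)^{2-2/v}.\]

\begin{theorem}\label{thm:heavy}
Under \eqref{eq:cond}, for every $\alpha>0$,
\[r_v(e^\alpha-1)\lesssim\mathcal{R}\lesssim\ell\,r_v(\alpha).\]
Consequently $\mathcal{R}\asymp_{\log}r_v(\alpha)$ when $\alpha$ is bounded, and more generally when $\alpha\lesssim\log\log(nK)$.
\end{theorem}

The two bounds follow from Propositions~\ref{prop:heavyLB} and~\ref{prop:heavyUB}. The consequence holds because $e^\alpha-1\le\alpha e^\alpha$ gives $r_v(e^\alpha-1)\ge e^{-2\alpha}r_v(\alpha)$. For $v\le2$ the first and fourth terms of $r_v$ are dominated by the second and fifth, and for $v\ge2$ the second is dominated by the first. This gives the two special forms stated by \citet{NBY}.

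\subsubsection{Lower bound}
\begin{proposition}\label{prop:heavyLB}
For the class $\mathcal{P}_v$ and every $\alpha>0$, $\mathcal{R}\gtrsim1\wedge r_v(e^\alpha-1)$.
\end{proposition}

One cannot replace $e^\alpha-1$ by $\alpha$ for all $\alpha$, even up to logarithmic factors.

\begin{proposition}\label{prop:counter}
Let $v=2$, $n=1$, $\varepsilon=0$ and $\alpha=7\log K$. For all large $K$, condition \eqref{eq:cond} holds and $\mathcal{R}\lesssim1/K$, whereas $r_2(\alpha)\ge1/(7\sqrt K\log K)$.
\end{proposition}

Both results are proved in Appendix~\ref{app:LB}. The step of \citet{NBY} that needs bounded $\alpha$ is the bound $\exp\{6\alpha n\TV(P_0,P_1)\}$ on the likelihood ratio of a message. For $n=1$, randomised response applied to $\mathrm{Bernoulli}(0)$ and $\mathrm{Bernoulli}(1/\alpha)$ has ratio $1+(e^\alpha-1)/\alpha$, which exceeds $e^6$ for large $\alpha$.

\subsubsection{Upper bound}
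Only the tuning of Algorithm~\ref{alg} changes. Put $m=nK\wedge n\alpha\sqrt K$ and $\kappa=m^{-(1-1/v)}$, so that $\kappa^2$ is the larger of the second and third terms of $r_v(\alpha)$.

\begin{proposition}\label{prop:heavyUB}
Assume \eqref{eq:cond}, and take
\[T=1+m^{1/v},\qquad h=2C_0\sqrt\ell\,(n^{-1/2}+\kappa)+2(v+1)\frac{(n/\eta)^{1/v}}{n}.\]
For the class $\mathcal{P}_v$, Algorithm~\ref{alg} satisfies
\[\E\{(\hat\theta-\theta)^2\}\lesssim\frac1{nK}+\kappa^2+\Bigl(\frac\varepsilon n\Bigr)^{2-2/v}+\varepsilon^2\ell\Bigl(\frac1n+\kappa^2\Bigr).\]
\end{proposition}

The proof is in Appendix~\ref{app:UB}. This bound implies those in Propositions~6 and~7 of \citet{NBY}. For $v<2$ it reduces their factor $\log^2(nK)$ to at most $\ell$, and for $\varepsilon=0$ it has no logarithmic factor.

\section{Gaussian mean estimation with heterogeneous servers}\label{sec:hetero}
We return to the Gaussian class and allow arbitrary $n_k$ and $\alpha_k$. Following \citet{NBY}, call a non-empty set of the form
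\[\mathcal{I}=\{k:\ n_{\mathcal{I}}/2\le n_k<n_{\mathcal{I}},\ \ \alpha_{\mathcal{I}}/2\le\alpha_k<\alpha_{\mathcal{I}}\},\qquad n_{\mathcal{I}}=2^{l_1}n_{\min},\quad\alpha_{\mathcal{I}}=2^{l_2}\alpha_{\min},\]
a \emph{group}, where $l_1,l_2\ge1$ are integers. The groups partition the servers, and their number $\Lambda$ is at most $\{1+\log_2(n_{\max}/n_{\min})\}\{1+\log_2(\alpha_{\max}/\alpha_{\min})\}$. Put
\[N_{\mathcal{I}}=|\mathcal{I}|\,(n_{\mathcal{I}}\wedge n_{\mathcal{I}}^2\alpha_{\mathcal{I}}^2),\qquad R_{\mathcal{I}}=\frac1{N_{\mathcal{I}}}\vee\frac{\varepsilon^2}{n_{\mathcal{I}}},\qquad R_*=\min_{\mathcal{I}}R_{\mathcal{I}}.\]

\begin{theorem}\label{thm:hetero}
Suppose that some group $\mathcal{I}$ with $R_{\mathcal{I}}\asymp R_*$ satisfies
\begin{equation}\label{eq:condI}
\varepsilon+\sqrt{\log(N_{\mathcal{I}})/|\mathcal{I}|}+N_{\mathcal{I}}^{-1/2}<c/4.
\end{equation}
Then $\mathcal{R}\asymp_{\log}R_*$. More precisely, $R_*/\Lambda\lesssim\mathcal{R}\lesssim R_*\log^2(\sum_kn_k)$.
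\end{theorem}

Since \eqref{eq:condI} forces $R_*<1$, the theorem follows from the next two propositions, which are proved in Appendix~\ref{app:hetero}.

\subsection{Lower bound}
\begin{proposition}\label{prop:heteroLB}
For all batch sizes and privacy parameters, $\mathcal{R}\gtrsim1\wedge(R_*/\Lambda)$.
\end{proposition}

\subsection{Upper bound}
A server may discard observations and use less than its privacy budget. Doing so makes a group exactly homogeneous, so no new analysis is needed.

\begin{proposition}\label{prop:heteroUB}
If a group $\mathcal{I}$ satisfies \eqref{eq:condI}, then $\mathcal{R}\lesssim R_{\mathcal{I}}\log^2(\sum_kn_k)$.
\end{proposition}

\section{Conclusion}
The minimax rates of \citet{NBY} are attained by one simultaneous message from each server. Integrating the sign of the private score reduces the analysis to a tail bound at a single point. The argument uses the order of the real line, so it does not directly extend to multivariate means. We also leave open the exact heavy-tailed rate for rapidly growing $\alpha$, where the two bounds in Theorem~\ref{thm:heavy} can separate.

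\appendix
\section*{Appendices}
\section{Proofs of results in Section~\ref{sec:homo}}
\subsection{Proof of lower bounds}\label{app:LB}
The following lemma allows heterogeneous servers.

\begin{lemma}\label{lem:two}
Let $P_0,P_1\in\mathcal{P}$ have means at distance $\Delta$, and put $\tau=\TV(P_0,P_1)$. Set $d_k=0$ if $\TV(P_0^{\otimes n_k},P_1^{\otimes n_k})\le\varepsilon$, and otherwise set
\[d_k=n_k\KL(P_0,P_1)\wedge2\{n_k\tau(e^{\alpha_k}-1)\}^2.\]
If $\sum_kd_k\le1$, then $\mathcal{R}\ge\Delta^2/16$.
\end{lemma}

\begin{proof}
We choose the contamination so that, given any history, the laws $q_0,q_1$ of $Z_k$ under the two hypotheses satisfy $\KL(q_0,q_1)\le d_k$.

Suppose first that $\TV(P_0^{\otimes n_k},P_1^{\otimes n_k})\le\varepsilon$. The measure $(1-\varepsilon)(P_0^{\otimes n_k}\vee P_1^{\otimes n_k})$, formed from the larger of the two densities, has mass at most $(1-\varepsilon)(1+\varepsilon)\le1$. Add mass to make it a probability measure. The result has the form \eqref{eq:model} under both hypotheses, so we may take $q_0=q_1$.

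Otherwise leave the batch clean. Data processing gives $\KL(q_0,q_1)\le n_k\KL(P_0,P_1)$. For the other bound, fix a set $A$ and pass from $P_0^{\otimes n_k}$ to $P_1^{\otimes n_k}$ one factor at a time. At step $i$, let $g(x)$ be the probability that $Z_k\in A$ when entry $i$ equals $x$ and the other entries have their current laws. Privacy gives $\sup g\le e^{\alpha_k}\inf g$, so
\[\Bigl|\int g\dd P_1-\int g\dd P_0\Bigr|\le\tau(\sup g-\inf g)\le\tau(e^{\alpha_k}-1)\inf g.\]
Each step therefore changes the probability by a factor of at most $1+\tau(e^{\alpha_k}-1)$ in either direction. Hence $|\log(\mathrm{d}q_0/\mathrm{d}q_1)|\le a:=n_k\tau(e^{\alpha_k}-1)$ and $\TV(q_0,q_1)\le1-e^{-a}\le a$. It follows that
\[\KL(q_0,q_1)\le\int\log\frac{\mathrm{d}q_0}{\mathrm{d}q_1}\dd(q_0-q_1)\le2a^2.\]

By the chain rule and Pinsker's inequality, the two laws of $Z_{1:K}$ are within total variation $1/\sqrt2$. The two squared errors of any estimate sum to at least $\Delta^2/2$. The average of the two risks is thus at least $(1-1/\sqrt2)\Delta^2/4\ge\Delta^2/16$.
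\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:gaussLB} and~\ref{prop:heavyLB}]
\textbf{Construction 1.} Let $P_0=\mathcal{N}(0,1)$ and $P_1=\mathcal{N}(\Delta,1)$ with $\Delta\in[0,1]$. Then $\KL(P_0,P_1)=\Delta^2/2$, and $\TV(P_0^{\otimes j},P_1^{\otimes j})\le\sqrt j\,\Delta/2$ for every $j$. Therefore
\begin{equation}\label{eq:dk}
d_k\le2\Delta^2(n_k\wedge n_k^2\alpha_k^2)\,\mathbf{1}\{n_k\Delta^2>\varepsilon^2\}.
\end{equation}
Here we used $e^{\alpha_k}-1\le2\alpha_k$ when $\alpha_k\le1$; when $\alpha_k>1$ the minimum equals $n_k$. The choices $\Delta^2=\varepsilon^2/n$ and $\Delta^2=1\wedge(2N)^{-1}$ in Lemma~\ref{lem:two} prove Proposition~\ref{prop:gaussLB}.

Multiplying the observations by a small constant depending on $v$ puts both distributions in $\mathcal{P}_v$ and leaves $d_k$ unchanged. This gives the terms $1/(nK)$ and $\varepsilon^2/n$ in Proposition~\ref{prop:heavyLB}.

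\medskip\noindent
\textbf{Construction 2.} For $p\in(0,1/2]$, let $P_0=\delta_0$ and $P_1=(1-p)\delta_0+p\delta_x$ with $x=p^{-1/v}/2$. Under $P_1$ we have $\|X-\E X\|_v\le2\|X\|_v=1$, so both distributions lie in $\mathcal{P}_v$. Moreover,
\[\Delta=p^{1-1/v}/2,\qquad\tau=p,\qquad\KL(P_0,P_1)=-\log(1-p)\le2p,\qquad\TV(P_0^{\otimes n},P_1^{\otimes n})\le np.\]
Thus $\sum_kd_k\le1$ for each of the choices
\[p=\frac1{2nK},\qquad p=\frac1{2\{1\vee n\sqrt K(e^\alpha-1)\}},\qquad p=\frac\varepsilon n\quad(\text{if }\varepsilon>0).\]
Lemma~\ref{lem:two} gives the remaining three terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Here $N=K$, so \eqref{eq:cond} holds for large $K$, and $r_2(\alpha)\ge(K\alpha^2)^{-1/2}$. Each server clips its observation to $[-K,K]$ and rounds it to the nearest multiple of $1/K$. There are $2K^2+1\le K^4$ possible values. It releases this value with probability $1-K^{-3}$, and a uniformly chosen value otherwise. Every output has conditional probability in $[K^{-7},1]$, so the mechanism is $\alpha$-FDP.

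Clipping, rounding and randomisation contribute at most $1/(K-1)$, $1/K$ and $2K^{-2}$ to the bias of $Z_k$. Also $\E(Z_k-\theta)^2\le(1+1/K)^2+(K+1)^2K^{-3}\lesssim1$. The average of the $Z_k$ therefore has risk $O(1/K)$.
\end{proof}

\subsection{Proof of upper bounds}\label{app:UB}
Let $\bar X_n$ be the mean of $n$ independent draws from $P$, and define
\[\omega_n(x)=\E(|\bar X_n-\theta|-x)_+,\qquad s^2=\Var_P([X]_{-T}^T),\qquad\sigma=\frac{T}{n\alpha\sqrt K}=\frac{b}{12\sqrt K}.\]

\begin{lemma}\label{lem:risk}
There are absolute constants $c\in(0,1/100]$ and $C_0\ge8$ with the following property. Let $P$ be any distribution with mean $\theta\in[-1,1]$. If \eqref{eq:cond} holds and
\begin{equation}\label{eq:hyp}
h\ge C_0\sigma\sqrt\ell,\qquad\omega_1(T-1)+\omega_n(h)\le h/4,
\end{equation}
then Algorithm~\ref{alg} satisfies
\[\|\hat\theta-\theta\|_2\lesssim\omega_1(T-1)+\omega_n(h)+\frac s{\sqrt{nK}}+\sigma+\eta h+N^{-1/2}.\]
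\end{lemma}

\begin{proof}
Let $E_t=\{\sign(\theta-t)S(t)\le0\}$. By \eqref{eq:identity}, $|\hat\theta-\theta|\le\int_{-1}^1\mathbf{1}\{E_t\}\dd t$. Minkowski's inequality gives
\begin{equation}\label{eq:mink}
\|\hat\theta-\theta\|_2\le\int_{-1}^1\mathbb{P}(E_t)^{1/2}\dd t.
\end{equation}
Let $\psi(y,\cdot)$ linearly interpolate the values $[y-jh]_{-3h}^{3h}$ at the points $jh$. Then $Z_k(t)$ is $\psi(Y_k,t)$ plus a convex combination of two of the variables $bW_{k,j}$. The function $\psi$ is bounded by $3h$ in absolute value, non-increasing in $t$, and non-decreasing and $1$-Lipschitz in $y$. It equals $y-t$ when $|y-t|\le2h$, because no clipping then occurs at the two grid points around $t$. Write $Y$ for the truncated mean of the clean batch whose ordinary mean is $\bar X_n$.

\medskip\noindent
\textbf{Step 1: The mean of $S(t)$.} Let $|t-\theta|\le h$. The function $y\mapsto y-t-\psi(y,t)$ is $1$-Lipschitz and vanishes on $[\theta-h,\theta+h]$. Hence $|\E\psi(\bar X_n,t)-(\theta-t)|\le\omega_n(h)$. Replacing $\bar X_n$ by $Y$ changes the expectation by at most $\E|Y-\bar X_n|\le\omega_1(T-1)$, and contamination changes it by at most $6\varepsilon h$. Therefore
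\[|\E S(t)-(\theta-t)|\le B:=\omega_1(T-1)+\omega_n(h)+6\varepsilon h\le h/2.\]
Since $\E S$ is non-increasing, every $t\in[-1,1]$ satisfies
\begin{equation}\label{eq:drift}
\sign(\theta-t)\,\E S(t)\ge u-B,\qquad\text{where }u=|t-\theta|\wedge h.
\end{equation}

\medskip\noindent
\textbf{Step 2: The probability of a wrong sign.} A $1$-Lipschitz map does not increase variance. Centring at $\E\psi(Y,t)$ therefore gives $\Var\psi(Y_k,t)\le s^2/n+36\varepsilon h^2$. This variance is also at most $9h^2$. Put
\[V=\{(s^2/n+36\varepsilon h^2)\wedge9h^2\}+2b^2.\]
We have $e^x\le1+x+x^2$ for $|x|\le1$, and $\E e^{xW_{k,j}}=(1-x^2)^{-1}\le e^{2x^2}$ for $|x|\le1/2$. Applying these to the score and the noise respectively,
\[\E\exp[\lambda\{Z_k(t)-\E Z_k(t)\}]\le e^{\lambda^2V}\qquad\text{for }|\lambda|\le1/(6h+2b).\]
For positive $\lambda$ in this range, independence of the servers, Markov's inequality and \eqref{eq:drift} give $\mathbb{P}(E_t)\le\exp\{-K\lambda(u-B-\lambda V)\}$. When $u\ge2B$, take $\lambda=\{u/(4V)\}\wedge\{1/(6h+2b)\}$. Then $u-B-\lambda V\ge u/4$, so
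\[\mathbb{P}(E_t)^{1/2}\le f(u):=\exp\Bigl(-\frac{Ku^2}{32V}\Bigr)+\exp\Bigl(-\frac{Ku}{48h+16b}\Bigr).\]

\medskip\noindent
\textbf{Step 3: Integration.} Split the integral in \eqref{eq:mink} at $|t-\theta|=2B$ and $|t-\theta|=h$. This yields
\[\|\hat\theta-\theta\|_2\le4B+2\int_0^\infty f(u)\dd u+2f(h)\lesssim B+\sqrt{\frac VK}+\frac{h+b}K+f(h).\]
Since $\sqrt{\varepsilon/K}\le\eta$, the two middle terms are $\lesssim s/\sqrt{nK}+\sigma+\eta h$. Finally, $V\le9h^2+2b^2$ and $Kh^2/b^2=h^2/(12\sigma)^2$ give
\[f(h)\le2\exp\{-c_1(K\wedge h^2/\sigma^2)\}\]
for an absolute $c_1>0$. Here $K\ge\ell/c^2$ and $h^2/\sigma^2\ge C_0^2\ell$. Choosing $c$ small and $C_0$ large makes $f(h)\le2e^{-\ell/2}=2N^{-1/2}$.
\end{proof}

In both applications we use that $\eta\sqrt\ell\le\varepsilon\sqrt\ell+K^{-1/2}+N^{-1/2}$, which holds because $\ell\le K\wedge N$. Since $N\le nK$, it gives
\begin{equation}\label{eq:eta}
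\eta\sqrt\ell\,(n^{-1/2}+x)\le\varepsilon\sqrt\ell\,(n^{-1/2}+x)+2N^{-1/2}+2x,\qquad x\ge0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gaussUB}]
A standard normal variable $G$ satisfies $\E(|G|-x)_+\le\E[|G|\mathbf{1}\{|G|>x\}]\le e^{-x^2/2}$ for $x\ge0$. Hence $\omega_1(T-1)$ and $\omega_n(h)$ are each at most $e^{-\ell/2}=N^{-1/2}$. Also $h=C_0\sqrt\ell\,(n^{-1/2}+\sigma)\ge8N^{-1/2}$, so \eqref{eq:hyp} holds. Since $s\le1$, Lemma~\ref{lem:risk} and \eqref{eq:eta} give
\[\|\hat\theta-\theta\|_2\lesssim N^{-1/2}+\sigma+\varepsilon\sqrt\ell\,(n^{-1/2}+\sigma).\]
Square this and use $\sigma^2\le4\ell/(n^2K\alpha^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:heavyUB}]
Since $n\alpha\sqrt K\ge\sqrt N\ge1$, we have $1\le m\le N\le nK$. Thus $T\le2m^{1/v}$, $\sigma\le2\kappa$ and $1/N\le1/(nK)+\kappa^2$.

The moment condition gives $\omega_1(T-1)\le(T-1)^{1-v}=\kappa\le h/8$. Since $\log(1/\eta)\le\ell$, Lemma~\ref{lem:tail} below gives $\omega_n(h)\le8\eta h\le h/8$. So \eqref{eq:hyp} holds. Next, $|[X]_{-T}^T-\theta|\le|X-\theta|\wedge2T$ implies $s^2\le1\vee(2T)^{2-v}$, and hence $s^2/(nK)\lesssim1/(nK)+\kappa^2$. Lemma~\ref{lem:risk} and \eqref{eq:eta} now give
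\[\|\hat\theta-\theta\|_2\lesssim(nK)^{-1/2}+\kappa+\varepsilon\sqrt\ell\,(n^{-1/2}+\kappa)+(\eta/n)^{1-1/v}.\]
As $\eta/n\le\varepsilon/n+2/m$, the last term is $\lesssim(\varepsilon/n)^{1-1/v}+\kappa$.
\end{proof}

\subsubsection{Proof of an auxiliary result}
\begin{lemma}\label{lem:tail}
Let $P\in\mathcal{P}_v$ and $\eta\in(0,1/e]$, and put $\rho=\log(1/\eta)$ and $L=(n/\eta)^{1/v}$. If $h\ge2\sqrt{\rho/n}$ and $h\ge2(v+1)L/n$, then $\omega_n(h)\le8\eta h$.
\end{lemma}

\begin{proof}
Let $\zeta_i=(X_i-\theta)\wedge L$ for independent $X_1,\dots,X_n\sim P$, and let $\bar\zeta$ be their average. Put $\lambda=2\rho/(nh)$, so that $n\lambda^2\le\rho$ and $(v+1)\lambda L\le\rho$. Considering $x<-1$, $|x|\le1$ and $x>1$ in turn shows that
\[e^x\le1+x+|x|^{v\wedge2}+|x|^ve^{\lambda L}\qquad\text{for }x\le\lambda L.\]
Since $\E\zeta_1\le0$ and $\|\zeta_1\|_v\le1$, we get $\E e^{\lambda\zeta_1}\le1+\lambda^2+2\lambda^ve^{\lambda L}$. Moreover,
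\[n\lambda^ve^{\lambda L}=\eta(\lambda L)^ve^{\lambda L}\le\eta e^{(v+1)\lambda L}\le1.\]
Hence $\E e^{n\lambda\bar\zeta}\le e^{\rho+2}$. Using $x_+\le e^x$ and $\E(X_1-\theta-L)_+\le L^{1-v}=\eta L/n$, we obtain
\[\E(\bar X_n-\theta-h)_+\le\frac{\eta L}n+\frac{\E e^{n\lambda(\bar\zeta-h)}}{n\lambda}\le\frac{\eta h}4+\frac{e^2\eta h}{2\rho}\le4\eta h.\]
The same argument applied to $-X_i$ bounds the other tail.
\end{proof}

\section{Proofs of results in Section~\ref{sec:hetero}}\label{app:hetero}
\subsection{Proof of lower bound}
\begin{proof}[Proof of Proposition~\ref{prop:heteroLB}]
Use Construction~1 with $\Delta^2=1\wedge\{R_*/(2\Lambda)\}$. Every group satisfies $\varepsilon^2/n_{\mathcal{I}}\ge R_*$ or $1/N_{\mathcal{I}}\ge R_*$. In the first case, \eqref{eq:dk} gives $d_k=0$ for all $k\in\mathcal{I}$. In the second, it gives $\sum_{k\in\mathcal{I}}d_k\le2\Delta^2N_{\mathcal{I}}\le1/\Lambda$. There are $\Lambda$ groups, so Lemma~\ref{lem:two} applies.
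\end{proof}

\subsection{Proof of upper bound}
\begin{proof}[Proof of Proposition~\ref{prop:heteroUB}]
Use only the servers in $\mathcal{I}$. Each keeps its first $n=n_{\mathcal{I}}/2\le n_k$ observations and uses the privacy parameter $\alpha=\alpha_{\mathcal{I}}/2\le\alpha_k$. The retained data follow the homogeneous model \eqref{eq:model} with $|\mathcal{I}|$ servers and $N_{\mathcal{I}}/16\le N\le N_{\mathcal{I}}$. Thus \eqref{eq:condI} implies \eqref{eq:cond}, and Proposition~\ref{prop:gaussUB} bounds the risk by a constant times $R_{\mathcal{I}}\log^2N_{\mathcal{I}}$. Finally, $N_{\mathcal{I}}\le2\sum_kn_k$.
\end{proof}

\end{document}
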